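# Computing Minimal Polynomials and Frobenius Forms of Sparse Matrices Deterministically

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that finds the minimal polynomial of a sparse or black box $n\times n$ matrix, over any field, in polynomially fewer operations than are used for matrix multiplication. Over a finite field we also obtain the Frobenius normal form and a base change matrix, at the same cost plus one polynomial factorisation. For a matrix with $\tilde O(n)$ non-zero entries the cost is $O(n^{11/5+\varepsilon})$ field operations, or $\tilde O(n^{5/2})$ with classical matrix multiplication. The bounds hold for every input, whatever the number of invariant factors.

## 1. Introduction

Let $\mathbb F$ be a field and $M\in\mathbb F^{n\times n}$. Neunhöffer and Praeger [NP08] find the minimal polynomial of $M$ over a finite field by spinning up random vectors and factoring out the resulting subspaces. Their Monte Carlo algorithm takes $O(n^3)$ operations, and proving its answer correct can take longer than finding it. The gap is wider when $M$ is sparse. Wiedemann's algorithm [Wi86] then produces a probable answer in nearly quadratic time, whereas the published deterministic bounds are no better than those for dense matrices.

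We show that sparsity can be exploited with no random choices, and that this extends to the whole similarity class of $M$. Fix $\omega$ with $2<\omega\le3$ such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. The notation $\tilde O$ hides powers of $\log n$.

**Theorem 1.1.** *Suppose that $M\in\mathbb F^{n\times n}$ is given by a procedure that computes $v\mapsto vM$ in at most $\gamma$ field operations, where $n\le\gamma\le n^{\omega-1}$. Put*
$$T=n^2\gamma^{(\omega-2)/(\omega-1)}.$$

*(a) Over any field, the minimal and characteristic polynomials of $M$ can be computed deterministically in $\tilde O(T)$ field operations.*

*(b) If $\mathbb F$ is finite, one can compute deterministically the elementary divisors of $M$, and a matrix $Y\in\mathrm{GL}(n,\mathbb F)$ such that $YMY^{-1}$ is in Frobenius normal form. The cost is $\tilde O(T)$ field operations plus that of factorising the characteristic polynomial.*

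For a fixed finite field the factorisation can be done deterministically in $O(n^{2+\varepsilon})$ operations [Sh91], so it is absorbed in the bound.

For $\gamma=\tilde O(n)$ we have $T=\tilde O(n^{3-1/(\omega-1)})$. Every $\omega>9/4$ is admissible over every field [OAI26, ABZ26], which gives the exponent $11/5+\varepsilon$. In general $T$ is a weighted geometric mean of $n\gamma$ and $n^\omega$. Our bound therefore improves on the dense one for the same range of $\gamma$ as Wiedemann's randomised bound does.

### 1.1 Comparison with other algorithms

For dense matrices, Storjohann [St01] computes the Frobenius form and a base change deterministically in $O(n^\omega\log n\log\log n)$ operations. Neiger, Pernet and Villard [NPV24] lower this to $O(n^\omega(\log\log n)^2)$. The characteristic polynomial can be computed in $O(n^\omega)$ operations [NP21], even without divisions [Vi26]. The last result makes a block Krylov method deterministic by working over power series, but it does not yield invariant factors.

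For black box matrices, Wiedemann [Wi86] also gives a deterministic method for the order polynomial of one vector. Applying it to all basis vectors takes cubic time. Coppersmith's block version [Co94] relies on random projections. Villard [Vi00] finds the invariant factors of a sparse matrix by a Monte Carlo algorithm in $\tilde O(n^{5/2})$ operations. Eberly's Las Vegas algorithm [Eb00] also produces a base change. It is fast when there are few invariant factors, but cubic in the worst case. We know of no published algorithm, even a randomised one, that finds a base change to Frobenius form for every sparse matrix with an exponent below $\omega$.

The exponent $3-1/(\omega-1)$ comes from the Las Vegas algorithms of Eberly, Giesbrecht, Giorgi, Storjohann and Villard [EG+07] for the inverse and the null space. Casacuberta and Kyng [CK22] improve these using rectangular multiplication. Giesbrecht [Gi26] obtains the same exponent as [EG+07] for Smith forms modulo $p^2$, again with randomisation.

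We borrow several ideas.

- Adding a projection whenever a candidate relation fails is due to Wiedemann [Wi86].
- Doubling degrees while the number of unfinished rows halves follows Zhou and Labahn [ZL12].
- Removing invariant factors by a perturbation of low rank is the basis of [Vi00], and is akin to pole assignment in control theory.
- The matrices in Lemma 8.1 are known rank condensers [FS12, GK16, FG15].

### 1.2 Outline of the paper

Sections 2 and 3 contain notation and complexity bounds. Section 4 replaces the random projection of the block Wiedemann method by a recursive search. From this, Section 5 obtains all relations among a block of vectors, and Section 6 deduces Theorem 1.1(a). Section 7 shows how to factor out a submodule while keeping the matrix cheap to apply. Section 8 finds small sets of vectors that account for all long cyclic summands. Section 9 proves Theorem 1.1(b), and Section 10 comments on the scope of the results.

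## 2. Notation

We count field operations, including tests for zero, and assume $n\ge16$. Logarithms are to base $2$. The $i$-th row of a matrix $G$ is $G[i]$, and $G[I]$ consists of the rows indexed by $I$. A matrix $G$ is *cheap* if $v\mapsto vG$ costs $\tilde O(\gamma)$ operations. The *weight* of a matrix is its number of non-zero entries. A polynomial matrix is *reduced* if the leading coefficient vectors of its rows are linearly independent.

We regard $V=\mathbb F^n$ as a right $\mathbb F[x]$-module with $x$ acting as $M$. For $G\in\mathbb F^{k\times n}$ define
$$\pi:\mathbb F[x]^k\to V,\qquad \pi(c)=\sum_i G[i]\,c_i(M).$$
Its image is denoted by $\langle G\rangle_M$, or $\langle G\rangle$. The elements of its kernel are the *relations* of $G$. If $G$ is cheap, Horner's rule computes $\pi(c)$ in $\tilde O((1+\deg c)\gamma)$ operations. The intermediate vectors are the coefficients of a row $w\in\mathbb F[x]^n$ with $\deg w<\deg c$ and
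$$cG(xI-M)^{-1}=w+\sum_{t\ge0}\pi(c)M^t\,x^{-t-1}.\tag{1}$$
In particular, for any matrix $P$ whose rows are relations, we obtain a polynomial matrix $W$ with
$$PG=W(xI-M).\tag{2}$$

For a matrix $U$ with $n$ rows, $U^\perp$ is the submodule $\{v: vM^tU=0\text{ for all }t\ge0\}$. A polynomial $p=\sum p_ex^e$ acts on a sequence $\sigma$ by $(p\sigma)_t=\sum_e p_e\sigma_{e+t}$. The minimal polynomial of a linearly recurrent sequence $\sigma$ is $\operatorname{ord}\sigma$.

A *prime* is a monic irreducible $q\in\mathbb F[x]$. We write $K_q=\mathbb F[x]/(q)$, and $X_q$ for the $q$-primary part of a module $X$. If $X_q\cong\bigoplus_i\mathbb F[x]/(q^{\lambda_i})$, then $\lambda_1\ge\lambda_2\ge\cdots$ are the *lengths* of $X_q$. For a set $Q$ of primes put $X_Q=\bigoplus_{q\in Q}X_q$.

Finally, let $b$ be the largest power of $2$ with $b^{\omega-1}\le\gamma$, so that $\sqrt n/2<b\le n$. A *round* means $\tilde O(n\gamma)$ operations. Both $n^2$ and $nb^{\omega-1}$ operations fit into a round. The bound in Theorem 1.1 amounts to $\tilde O(n/b)$ rounds.

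## 3. Complexity bounds for basic algorithms

We use the standard softly linear algorithms for polynomial arithmetic, greatest common divisors, simultaneous reduction, Chinese remaindering and linear recurrences [GG13]. We also use fast Gaussian elimination [IMH82]. Two $k\times k$ matrices of degree less than $d$ can be multiplied in $\tilde O(k^\omega d)$ operations.

**Proposition 3.1 (Polynomial matrices).** *The following can be computed deterministically.*

*(a) [JNV20, Theorem 1.2] Let $H\in\mathbb F[z]^{k\times k'}$ with $k'\le k$, let $d\ge1$ and $s\in\mathbb Z^k$. Put $\deg_s p=\max_i(\deg p_i+s_i)$. In $\tilde O(k^\omega d)$ operations one finds solutions $p_1,\dots,p_k$ of $pH\equiv0\pmod{z^d}$ with this property: for every $\delta$, the vectors $z^ep_j$ with $e+\deg_sp_j\le\delta$ form an $\mathbb F$-basis of the solutions with $\deg_s p\le\delta$.*

*(b) [ZLS12, Fo75] Let $A\in\mathbb F[x]^{k\times k'}$ have rank $k'$ and column degree sum at most $D$. A reduced basis of its left kernel costs $\tilde O(k^{\omega-1}(D+k))$ operations and has row degree sum at most $D$.*

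*(c) [LNZ17, ZLS15] The determinant and the largest invariant factor of a non-singular $k\times k$ matrix with row degree sum at most $D$ cost $\tilde O(k^{\omega-1}(D+k))$ operations.*

*(d) [St00, Chapter 7] The Smith form of a $k\times k$ matrix over $\mathbb F[x]/(q^a)$, with transforming matrices, costs $\tilde O(k^\omega a\deg q)$ operations.*

**Remark.** In (b) we use [ZLS12] only in the form $\tilde O(k^\omega\delta)$ for matrices of degree at most $\delta$. To reduce to that case, take $\delta=\lceil D/k\rceil+1$ and write a column as $\sum_{i=0}^s x^{i\delta}A_i$ with $\deg A_i<\delta$. Replace its equation by $vA_i+w_i=x^\delta w_{i+1}$ for $0\le i\le s$, where $w_0=w_{s+1}=0$. Over all columns this adds at most $k$ unknowns. They are determined by $v$ and have smaller degree than $v$, so deleting them from a reduced basis leaves a reduced basis.

**Lemma 3.2 (Kernels of Hankel systems).** *Let $\sigma_1,\dots,\sigma_r$ be sequences in $\mathbb F^u$, let $1\le\ell_i\le m$ and $\tau\ge1$. Put*
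$$C=\Big\{a\in\mathbb F[x]^r:\ \deg a_i<\ell_i,\quad \sum_i(a_i\sigma_i)_t=0\ \text{ for }0\le t<\tau\Big\}.$$
*In $\tilde O((r+u)^\omega(m+\tau))$ operations one can find $a^{(1)},\dots,a^{(r')}\in\mathbb F[x]^r$ and integers $1\le\ell'_j\le m$ such that:*

1. *the vectors $x^ea^{(j)}$ with $0\le e<\ell'_j$ form a basis of $C$;*
2. *the vectors $x^ea^{(j)}$ with $0\le e<\ell'_j+\tau$ are linearly independent;*
3. *$r'\le r(1+m/\tau)$.*

*Proof.* Put $H_i=z^{m-\ell_i}\sum_t\sigma_{i,t}z^t$ and $\tilde a_i=z^{\ell_i-1}a_i(1/z)$. The coefficient of $z^{m-1+t}$ in $\sum\tilde a_iH_i$ is $\sum_i(a_i\sigma_i)_t$. Consider the congruence
$$\sum_i\tilde a_iH_i-w\equiv0\pmod{z^{m-1+\tau}},$$
with shift $m-\ell_i$ on $\tilde a_i$ and shift $1$ on the entries of $w$. Its solutions of shifted degree at most $m-1$ correspond bijectively to the elements of $C$.

Apply Proposition 3.1(a) and keep the $p_j$ of shifted degree $\delta_j\le m-1$. Put $\ell'_j=m-\delta_j$, and let $a^{(j)}$ correspond to $z^{\ell'_j-1}p_j$. This gives (1).

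The solutions $z^ep_j$ with $e<\ell'_j+\tau$ are independent. They satisfy $\deg w<m-1+\tau$, so $w$ is determined by $\tilde a$. Hence their $\tilde a$-parts are independent, and reversing these gives (2). The vectors in (2) have $i$-th entry of degree less than $\ell_i+\tau$. Thus $r'(1+\tau)\le r(m+\tau)$, which gives (3). ∎

## 4. Finding projections

In this section and the next, $G\in\mathbb F^{k\times n}$ is cheap. We may assume $k\le n$, by padding $M$ and $G$ with zeros.

Fix $1\le m\le2n$, put $\tau=m(\lceil\log n\rceil+3)$, and define
$$\varphi_U(v)=(vM^tU)_{0\le t<\tau}.$$
A *chain* is a pair $(c,\ell)$ with $c\in\mathbb F[x]^k$, $1\le\ell\le m$ and $\deg c+\ell\le2m$. For a list $\mathcal C$ of chains, $Y(\mathcal C)$ is the span of the vectors $\pi(x^ec)$ with $(c,\ell)\in\mathcal C$ and $e<\ell$. We want a matrix $U$ with few columns and small weight such that $\varphi_U$ is injective on $Y(\mathcal C)$.

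**Lemma 4.1 (One chain).** *Let $Y$ be the space of a single chain. In $\tilde O(m\gamma)$ operations one can find a $0/1$ column $u$ of weight at most $m$ with $\dim\varphi_u(Y)\ge\frac12\dim Y$.*

*Proof.* Let the chain be $(c,\ell)$ and put $y=\pi(c)$. Let $\sigma_j$ be the sequence of $j$-th coordinates of $y,yM,yM^2,\dots$. Compute $4m$ terms. For each $j$, use Lemma 3.2 to look for $p_j\ne0$ of degree less than $m$ with $(p_j\sigma_j)_t=0$ for $t<3m$. If there is none for some $j$, take $u$ to be the $j$-th unit column. Then $\varphi_u$ is injective on $Y$.

Otherwise each $\sigma_j$ agrees in its first $3m$ terms with a sequence $\hat\sigma_j$ annihilated by $p_j$. Run through $j=1,\dots,n$. Keep $j$ whenever $\operatorname{ord}\hat\sigma_j$ does not divide the least common multiple of the orders already kept, and stop early if that multiple reaches degree $m$. Let $j_1,\dots,j_s$ be the indices kept, and let $g_i$ be the least common multiple of the first $i$ orders. Then $s\le m$ and $\deg g_s<2m$. If $\deg g_s<m$, then $g_s$ annihilates every $\hat\sigma_j$, and so $y\,g_s(M)=0$. In either case
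$$\dim Y\le\min(\ell,\deg g_s).$$

Start with $\sigma=0$. For $i=s,\dots,1$, replace $\sigma$ by whichever of $\sigma$ and $\sigma+\hat\sigma_{j_i}$ gives $\operatorname{lcm}(\operatorname{ord}\sigma,g_{i-1})$ the larger degree. We compare this polynomial with the previous $\operatorname{lcm}(\operatorname{ord}\sigma,g_i)$, one prime at a time.

If a prime has different multiplicities in $\operatorname{ord}\sigma$ and $\operatorname{ord}\hat\sigma_{j_i}$, the second choice loses nothing at that prime. If the multiplicities are equal, the first choice loses nothing. In both cases the other choice loses at most the multiplicity of the prime in $g_i/g_{i-1}$. The better choice therefore loses at most $\frac12\deg(g_i/g_{i-1})$ in degree. At the end, $\deg\operatorname{ord}\sigma\ge\frac12\deg g_s$.

Let $u$ have ones at the indices that were added. If $\deg p<\ell$ and $\varphi_u(y\,p(M))=0$, then the first $2m$ terms of $p\sigma$ vanish. As $g_s$ annihilates $p\sigma$, we get $p\sigma=0$. Hence $\dim\varphi_u(Y)\ge\min(\ell,\deg\operatorname{ord}\sigma)\ge\frac12\dim Y$. The cost is $\tilde O(m\gamma+nm+m^2)$. ∎

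Given chains $(c_i,\ell_i)$ and a matrix $U$, apply Lemma 3.2 to the sequences $(\pi(c_i)M^tU)_t$. Let $\mathrm{Cut}(\mathcal C,U)$ be the list of pairs $(\sum_ia_i^{(j)}c_i,\ \ell'_j)$. These are again chains, because $\deg a_i^{(j)}+\ell'_j\le\ell_i$. Moreover
$$Y(\mathrm{Cut}(\mathcal C,U))=Y(\mathcal C)\cap\ker\varphi_U.$$
If $\mathcal C$ has $r\le k$ chains, and $U$ has $\tilde O(r)$ columns and weight $\tilde O(n)$, then Cut costs
$$\tilde O(rm\gamma+mkr^{\omega-1}).\tag{3}$$

**Algorithm 1: Separate**

*Input:* a list $\mathcal C$ of $r\le k$ chains, with $rm\le4n$.
*Output:* a $0/1$ matrix $U$.

1. If $r=0$, return no columns. If $r=1$, return the column of Lemma 4.1.
2. Split $\mathcal C$ into $\mathcal C_1$ and $\mathcal C_2$, with $\lceil r/2\rceil$ and $\lfloor r/2\rfloor$ chains.
3. Put $U_1:=\mathrm{Separate}(\mathcal C_1)$.
4. Put $\mathcal C_2':=\mathrm{Cut}(\mathcal C_2,U_1)$ and $U_2:=\mathrm{Separate}(\mathcal C_2')$.
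5. Return $(U_1\mid U_2)$.

**Proposition 4.2 (Correctness and complexity of Algorithm 1).** *The output has $O(r)$ columns, each of weight at most $m$, and*
$$\dim\varphi_U(Y(\mathcal C))\ge\dim Y(\mathcal C)/O(\log n).$$
*The cost is $\tilde O(n\gamma+nk^{\omega-1})$.*

*Proof.* By Lemma 3.2(3), each recursive call has at most $2r/3$ chains, so the depth is $O(\log n)$. From one level to the next, the total number of chains grows by a factor of at most $1+1/\log n$. It is therefore $O(r)$ on every level, also when earlier leaves are included. This bounds the number of columns. Summing (3) and the cost of Lemma 4.1 over all calls gives the cost.

We show that a call of height $h$ satisfies $\dim Y\le(h+2)\dim\varphi_U(Y)$. For $h=0$ this is Lemma 4.1. Otherwise let $Y_1,Y_2,Y_2'$ be the spaces of $\mathcal C_1,\mathcal C_2,\mathcal C_2'$, and put $\rho=\dim\varphi_U(Y)$. Since $Y_2'=Y_2\cap\ker\varphi_{U_1}$, we have both
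$$\rho\ge\dim\varphi_{U_1}(Y_1)+\dim\varphi_{U_2}(Y_2')\qquad\text{and}\qquad \rho\ge\dim Y_2-\dim Y_2'.$$
By induction, $\dim Y\le\dim Y_1+\dim Y_2'+\rho\le(h+1)\rho+\rho$. ∎

**Remark.** Step 4 does not use $\mathcal C_1$ to clean $\mathcal C_2$, as ordinary elimination would. This loses a logarithmic factor in rank, but it allows the two halves to be treated as problems of about half the size.

**Algorithm 2: ShortRelations**

*Input:* $m$, and $B\in\mathbb F[x]^{r\times k}$ of degree less than $m$, with $r\le k$ and $rm\le4n$.
*Output:* matrices $U$ and $R$.

1. Let $\mathcal C_0$ consist of the chains $(B[i],m)$, and let $U$ be a zero column.
2. Put $\mathcal C:=\mathrm{Cut}(\mathcal C_0,U)$.
3. If $\pi(c)\neq0$ for some $(c,\ell)\in\mathcal C$, append $\mathrm{Separate}(\mathcal C)$ to $U$ and go to Step 2.
4. Return $U$, and the matrix $R$ of the vectors $a^{(j)}$ from the last Cut.

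The list in Step 3 may have up to $4r/3$ chains. This constant factor does not affect Proposition 4.2.

**Proposition 4.3 (Correctness and complexity of Algorithm 2).** *The map $\varphi_U$ is injective on $Y(\mathcal C_0)$, and $U$ is a $0/1$ matrix with $\tilde O(r)$ columns and weight $\tilde O(n)$. The matrix $R$ is reduced, has degree less than $m$, and has at least $r-n/m$ rows. The rows of $RB$ are relations. The cost is $\tilde O(n\gamma+nk^{\omega-1})$.*

*Proof.* Each pass multiplies $\dim(Y(\mathcal C_0)\cap\ker\varphi_U)$ by at most $1-1/O(\log n)$. So there are $O(\log^2n)$ passes, and the assertions about $U$ and the cost follow.

In the last pass, the space $C$ of Lemma 3.2 is $\{a:\deg a<m,\ \pi(aB)=0\}$. Its dimension is at least $rm-n$, and each row of $R$ contributes at most $m$ to it.

Suppose that a non-trivial combination $a$ of the vectors $x^{\ell'_j-1}a^{(j)}$ has degree less than $m-1$. Then $xa\in C$, contradicting parts (1) and (2) of Lemma 3.2. Hence the coefficients of $x^{m-1}$ in these vectors are independent, and $R$ is reduced. ∎

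## 5. Computing all relations

Some rows of $G$ may require long relations. Few rows can do so, and we give these progressively longer chains.

**Algorithm 3: Doubling**

*Input:* a non-singular $B\in\mathbb F[x]^{k\times k}$ with row degree sum at most $n$.
*Output:* matrices $U$ and $R$.

1. For $m=1,2,4,\dots$, up to the first power of $2$ exceeding $n$:
   - Call a row of $B$ *active* if its degree is less than $m$ and it has not been retired.
   - Apply Algorithm 2 to the active rows, if there are any, obtaining $U_m$ and $R_m$.
   - Choose columns of $R_m$ on which its matrix of leading coefficients is square and invertible. Retire the corresponding rows of $B$.
2. Return the matrix $U$ formed by all the $U_m$, and the matrix $R$ formed by the rows of all the $R_m$, padded with zeros to length $k$.

**Proposition 5.1 (Correctness and complexity of Algorithm 3).** *Let $N=\pi(\mathbb F[x]^kB)$. The matrix $R$ is square and non-singular, with row degree sum $\tilde O(n)$, and the rows of $RB$ are relations. The matrix $U$ has $\tilde O(k)$ columns and weight $\tilde O(n)$, and*
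$$\dim(N\cap U^\perp)\le\Big(1-\frac1{\log n+2}\Big)\dim N.$$
*The cost is $\tilde O(n\gamma+nk^{\omega-1})$.*

*Proof.* At most $n/m$ active rows survive stage $m$. At a stage $m>1$ there are thus at most $2n/m$ survivors from earlier stages. There are also at most $2n/m$ newly active rows, since these have degree at least $m/2$. So Algorithm 2 applies at every stage. After the last stage all rows are retired. Ordered by stages, $R$ is block triangular with non-singular diagonal blocks, and each stage contributes at most $4n$ to its degree sum.

Let $Y_m$ be the space $Y(\mathcal C_0)$ of stage $m$, and take $a\in\mathbb F[x]^k$. For $m=1,2,4,\dots$ in turn, division by the diagonal block of $R_m$ reduces the coordinates retired at stage $m$ to degree less than $m$. This changes neither $\pi(aB)$ nor the coordinates retired earlier. Hence $N=\sum_mY_m$. Some $Y_m$ has dimension at least $\dim N/(\log n+2)$, and $Y_m\cap U^\perp=0$. ∎

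**Algorithm 4: Relations**

*Input:* $M$ and a cheap $G\in\mathbb F^{k\times n}$.
*Output:* matrices $P$, $W$ and $U$.

1. Put $(U,P_0):=\mathrm{Doubling}(I_k)$, and compute $W_0$ from $P_0$ as in (2).
2. Compute a reduced basis $B$ of $\pi^{-1}(U^\perp)$.
3. If some row of $B$ is not a relation, append to $U$ the columns returned by $\mathrm{Doubling}(B)$, and go to Step 2.
4. Return $P:=B$, the corresponding $W$ from (2), and $U$.

**Proposition 5.2 (Correctness and complexity of Algorithm 4).** *The rows of $P$ form a basis of the module of relations of $G$, and have degree sum at most $n$. The $0/1$ matrix $U$ has $\tilde O(k)$ columns and weight $\tilde O(n)$, and $\langle G\rangle\cap U^\perp=0$. The cost is $\tilde O(n\gamma+nk^{\omega-1})$.*

*Proof.* We first explain Step 2. By (1) and (2), $\pi(c)\in U^\perp$ if and only if $cP_0^{-1}W_0U$ is a polynomial vector. We therefore want the polynomial vectors in the $\mathbb F(x)$-row space of $(P_0\mid W_0U)$. They form the left kernel of a right kernel basis of this matrix. Two applications of Proposition 3.1(b) give a reduced basis $(B\mid B')$ for them.

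Since $B'=BG(xI-M)^{-1}U$, each row of $B'$ has smaller degree than the corresponding row of $B$. So $B$ is reduced. Its row degree sum is the codimension of $\pi^{-1}(U^\perp)$ in $\mathbb F[x]^k$, which is at most $n$.

In Step 3 the module $N$ of Proposition 5.1 is $\langle G\rangle\cap U^\perp$. It becomes zero after $O(\log^2n)$ passes, and then $\pi^{-1}(U^\perp)=\ker\pi$. Each pass has the stated cost. ∎

We shall also apply Algorithm 4 to other cheap matrices, of dimension $\tilde O(n)$. With $k=\tilde O(b)$ it always takes one round.

## 6. Computing minimal and characteristic polynomials

*Proof of Theorem 1.1(a).* Divide the rows of $I_n$ into $\lceil n/b\rceil$ consecutive blocks $G$ of at most $b$ rows. For each block, Algorithm 4 gives $\langle G\rangle\cong\mathbb F[x]^k/\mathbb F[x]^kP$. The minimal polynomial of $M$ on $\langle G\rangle$ is therefore the largest invariant factor of $P$, which Proposition 3.1(c) computes in one round. The least common multiple over all blocks is the minimal polynomial of $M$.

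Next let $M_i$ be the leading principal submatrix of $M$ belonging to the first $i$ blocks. Let $\chi_i$ be its characteristic polynomial, with $\chi_0=1$. Apply Algorithm 4 to $M_i$, with $G$ the unit vectors of its last block. By Jacobi's identity for complementary minors,
$$\det\big(G(xI-M_i)^{-1}G^{\mathsf T}\big)=\chi_{i-1}/\chi_i .$$
By (2), the matrix on the left is $P^{-1}WG^{\mathsf T}$. Thus $\chi_i=\chi_{i-1}\det P/\det(WG^{\mathsf T})$, and each step takes one round. ∎

## 7. Factoring out submodules

From now on $\mathbb F$ is finite, and the characteristic polynomial $\chi=\prod_q q^{e_q}$ has been factorised.

The matrix of $M$ on a quotient $V/A$ is in general dense. We avoid forming it by changing $M$ so that the primes of interest disappear from $A$.

**Definition 7.1.** Let $Q$ be a set of primes. A *$Q$-deflation* of $M$ is a pair $(M',A)$ such that $A$ is a submodule of $V$, the rows of $M'-M$ lie in $A$, and the characteristic polynomial of $M'$ on $A$ has no factor in $Q$.

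We write $V'$ for $\mathbb F^n$ with $x$ acting as $M'$. The matrices $M$ and $M'$ induce the same action on $V/A$. For $q\in Q$ the natural map $V'_q\to(V/A)_q$ is an isomorphism.

**Proposition 7.2 (Factoring out a block).** *Let $(M',A)$ be a $Q$-deflation with $M'$ cheap. Let $G$ be cheap with $k=\tilde O(b)$ rows, and put $L=\langle G\rangle_{M'}$. Suppose that $d=\sum_{q\in Q}\deg q\le n/b$, and that $|Q|=1$ or $|\mathbb F|>k|Q|$. In one round one can find $\Lambda\in\mathbb F^{n\times k}$ of weight at most $\dim L_Q$ such that $(M'+\Lambda G,\ A+L)$ is a $Q$-deflation. Moreover, $L_Q\cong((A+L)/A)_Q$.*

*Proof.* The last assertion holds because $A\cap L$ has zero $Q$-part under $M'$. Compute $P,W,U$ for $M'$ and $G$. For any $\Lambda$, equation (2) gives
$$(P-W\Lambda)G=W(xI-M'-\Lambda G).$$
The rows of $G$ also generate $L$ under $M'+\Lambda G$, so for that action $L$ is annihilated by $\det(P-W\Lambda)$. On $(A+L)/L$, which is a quotient of $A$, the action is still that of $M'$. It therefore suffices to make $P-W\Lambda$ invertible modulo each $q\in Q$.

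*One prime.* The matrix $(P\mid WU)$ has rank $k$ modulo $q$. Indeed, suppose that $q$ divides both $zP$ and $zWU$. Then (1) and (2) show that $\pi(zP/q)\in U^\perp$. Hence $zP/q$ is a relation, and as $P$ is a basis, $q$ divides $z$.

Let $\kappa$ be the corank of $P$ modulo $q$, so that $\kappa\le\dim L_q$. Choose $\kappa$ columns $u$ of $U$ such that the vectors $Wu$, together with the columns of $P$, span $K_q^k$. Write each such $u$ as a sum of two $0/1$ columns of about half its weight, and choose $\kappa$ columns again from these. After $O(\log n)$ repetitions we have $\kappa$ unit columns.

Choose $k-\kappa$ columns of $P$ that are independent modulo $q$. Let $\Lambda$ be zero in these columns and have the $\kappa$ unit columns in the others. Then $P-W\Lambda$ is invertible modulo $q$. Once $P$ and $W$ are reduced modulo $q$, this costs $\tilde O((nk+k^\omega)\deg q)$.

*Several primes.* Split $Q$ into halves, and find $\Lambda_1$ and $\Lambda_2$ for them recursively. Put $\Lambda(\xi)=(1-\xi)\Lambda_1+\xi\Lambda_2$. For each $q\in Q$, the polynomial $\det(P-W\Lambda(\xi))\in K_q[\xi]$ has degree at most $k$, and is non-zero at $0$ or at $1$. Compute it by Proposition 3.1(c) and evaluate it at $k|Q|+1$ elements of $\mathbb F$. One of these elements is good for every $q$. The weights of $\Lambda_1$ and $\Lambda_2$ at most add.

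The reductions of $P$ and $W$, and each level of the recursion, cost $\tilde O(n^2+nkd+k^\omega d+kd^2)$. Since $kd=\tilde O(n)$, this is one round. ∎

We also need submodules of the form $\langle G\rangle h$ with $h\in\mathbb F[x]$. The matrix $G\,h(M)$ need not be cheap, so we enlarge the space.

**Lemma 7.3 (Polynomial multiples).** *Let $G$ be cheap with $k$ rows. Let $p$ be monic of degree $D>\deg h$, where $kD=\tilde O(n)$. There are a cheap matrix $\hat M$ of dimension $n+kD$ and a matrix $\hat G$ of $k$ unit rows such that*
$$\big(\langle\hat G[I]\rangle_{\hat M}\big)_q=\big(\langle G[I]\rangle_M\,h\big)_q$$
*for every set $I$ of rows and every prime $q\nmid p$.*

*Proof.* Adjoin basis vectors $z_{i,t}$ to $V$, for $1\le i\le k$ and $0\le t<D$, and put $z_{i,D}=0$. Let $\hat M$ act as $M$ on $V$, and set
$$z_{i,t}\hat M=z_{i,t+1}-p_{D-1-t}\,z_{i,0}+h_{D-1-t}\,G[i].$$
Applying $\hat M$ takes one application each of $M$ and $G$, and $O(n+kD)$ further operations. Put $\hat G[i]=z_{i,0}$. By Horner's rule, $z_{i,0}\,p(\hat M)=G[i]\,h(M)$. The assertion follows because $p$ acts invertibly on $q$-primary modules. ∎

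**Corollary 7.4 (Selecting generators).** *Let $G$ be cheap with $\tilde O(b)$ rows, and let $(j+1)\deg q\le2n/b$. In one round one can find a set $I$ of rows with $\langle G[I]\rangle_q\,q^j=\langle G\rangle_q\,q^j$, such that $|I|$ is the number of cyclic summands of this module.*

*Proof.* Use Lemma 7.3 with $h=q^j$ and $p=q^{j+1}+1$, and compute the relation basis $P$ of $\hat G$. Let $I$ be the complement of a maximal set of columns of $P$ that are independent modulo $q$. The rows of $\hat G[I]$ give a $K_q$-basis of $\langle\hat G\rangle/\langle\hat G\rangle q$. Nakayama's lemma completes the proof. ∎

## 8. Small generating sets

For a power of two $r\le2n$ put
$$\theta_r=\theta_r(q)=\lfloor e_q/r\rfloor .$$
The lengths of $V_q$ sum to $e_q$, so fewer than $r$ of them exceed $\theta_r$. Thus $V_q\,q^{\theta_r}$ needs fewer than $r$ generators. We shall find $\tilde O(r)$ vectors that generate these modules for all relevant primes at once.

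The search uses an auxiliary field $\mathbb K$, although its output lies over $\mathbb F$. Let $n_0=\lceil cn\log^2n\rceil$ for a sufficiently large constant $c$. Let $\mathbb K$ be the smallest extension of $\mathbb F$ with more than $n_0$ elements. Its degree is $O(\log n)$, so working over $\mathbb K$ costs only logarithmic factors. The following preparations take one round.

- If $\mathbb K\ne\mathbb F$, then $|\mathbb K|\le n_0^2$, and we construct $\mathbb K$ by exhaustive search. We also factorise over $\mathbb K$ the primes with $e_q\ge b$. Their total degree is $d\le n/b<2\sqrt n$, so Berlekamp's deterministic algorithm [Be70] takes $\tilde O(d^3+n_0d^2)$ operations.
- We find $\zeta\in\mathbb K^*$ of order at least $n_0$. Given an element of order $\ell<n_0$, one of any $n_0$ non-zero elements satisfies $a^\ell\ne1$. Either $a$ has order at least $n_0$, or we find its order and combine the two elements into one of order at least $2\ell$.
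- We find $\alpha\in\mathbb K$ with $\chi(\alpha)\ne0$.

The next lemma is the folded Wronskian argument of [GK16]; see also [FS12, FG15].

**Lemma 8.1 (Rank condensers).** *Suppose that $8k+2r\le n_0$. There are $\lceil4k/r\rceil$ explicit matrices $C_s$ over $\mathbb F$, each with $O(r\log n)$ rows and $k$ columns, and each applicable to a row vector in $\tilde O(k+r)$ operations, with the following property. If $A$ is a $k\times w$ matrix of rank $w\le r$ over a finite extension of $\mathbb F$, then $\operatorname{rank}(C_sA)\ge w/2$ for at least half of the indices $s$.*

*Proof.* First work over $\mathbb K$. For $0\le s<\lceil 4k/r\rceil$, let $C_s$ have entries $\zeta^{(2rs+i)j}$, where $0\le i<2r$ and $0\le j<k$. It is applied by multipoint evaluation.

Assume $w\geq 1$. Regard the columns of $A$ as polynomials $a_1,\dots,a_w$ of degree less than $k$. After column operations their degrees are distinct. The polynomial
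$$\Omega(y)=\det\big(a_l(\zeta^iy)\big)_{0\le i<w,\ 1\le l\le w}$$
has degree less than $wk$. It is non-zero, since its leading coefficient is a non-zero multiple of the Vandermonde determinant of the elements $\zeta^{\deg a_l}$.

For $y=\zeta^{2rs+i}$ with $0\le i<r$, the displayed matrix consists of rows of $C_sA$. If $\operatorname{rank}(C_sA)<w/2$, then $\Omega$ vanishes to order greater than $w/2$ at each of these $r$ points. All these points are distinct, so fewer than $2k/r$ indices $s$ are bad.

Finally, replace each row of $C_s$ by its components with respect to an $\mathbb F$-basis of $\mathbb K$. This cannot lower the rank of $C_sA$. ∎

Let $Q_r$ be the set of all primes dividing $\chi$ if $r\le b$, and the set of those with $e_q\ge r/2$ if $r>b$. Put $h_r=\prod_{q\in Q_r}q^{\theta_r(q)}$, so that $\deg h_r\le n/r$.

**Algorithm 5: Generators**

*Input:* $M$ and the factorisation of $\chi$.
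*Output:* matrices $G_r$ over $\mathbb F$, for the powers of two $2\le r\le2n$.

For each $r$, in decreasing order:

1. Put $H:=I_n$ if $r\ge b$, and $H:=G_{2r}$ otherwise. Let $k$ be the number of rows of $H$, and take the matrices $C_s$ of Lemma 8.1. Let $G_r$ be empty.
2. For each $s$, let $G$ consist of the rows of $G_r$ and of $C_sH$, and compute $\dim(\langle G\rangle h_r)_{Q_r}$.
3. If the largest of these dimensions exceeds the one for $G_r$, replace $G_r$ by the corresponding $G$ and go to Step 2.

**Proposition 8.2 (Correctness and complexity of Algorithm 5).** *Each $G_r$ is cheap, has $O(r\log^2n)$ rows, and satisfies*
$$\langle G_r\rangle_q\,q^{\theta_r}=V_q\,q^{\theta_r}\qquad\text{for all }q\in Q_r.\tag{4}$$
*The algorithm takes $\tilde O(n/b)$ rounds.*

*Proof.* At any moment put $X=(Vh_r/\langle G_r\rangle h_r)_{Q_r}$. The images of the rows of $H\,h_r(M)$ generate $X$. For $r<b$ this follows from (4) for $2r$, since $\theta_r\ge\theta_{2r}$.

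Each layer $X_qq^j/X_qq^{j+1}$ is a $K_q$-space of dimension $w<r$. It is spanned by the images of these generators multiplied by $q^j$, whose coordinates form a $k\times w$ matrix of rank $w$. By Lemma 8.1, for at least half of the indices $s$, the submodule generated by $C_sH\,h_r(M)$ covers at least half of this layer.

Summing over all layers and averaging over $s$, some choice covers at least a quarter of $\dim X$. Thus the loop stops after $O(\log n)$ passes, with $X=0$. This proves (4) and bounds the number of rows. Applying $G_r$ takes one application of $H$ and $\tilde O(n)$ further operations, so all the $G_r$ are cheap.

For Step 2, work over $\mathbb K$ and apply Lemma 7.3 with $h=h_r$ and $p=(x-\alpha)^{1+\deg h_r}$. We must find the dimension of the $Q_r$-part of $\langle\hat G\rangle$.

If $r\le b$, one call of Algorithm 4 suffices, and the answer is $\deg\gcd(\det P,\chi)$.

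If $r>b$, split $\hat G$ into $\tilde O(r/b)$ blocks of at most $b$ rows. Factor them out in turn by Proposition 7.2, taking for $Q$ the prime factors over $\mathbb K$ of the members of $Q_r$. These have total degree at most $n/b$, and $|\mathbb K|>n$. The required dimension is the sum of the numbers $\dim L_Q$, each of which is read from the corresponding $\det P$. The matrices $\Lambda$ have total weight at most $n$, so the perturbed matrix stays cheap.

For $r\ge b$ there are $\tilde O(n/r)$ evaluations of $\tilde O(r/b)$ rounds each. For $r<b$ there are $\tilde O(1)$ evaluations of one round each. ∎

## 9. Computing the Frobenius form

Call a list of vectors in $V_q$ a *$(q,j)$-basis* if:

- it has as many members as $V_q$ has lengths equal to $j$;
- each member is annihilated by $q^j$;
- their multiples by $q^{j-1}$ are independent over $K_q$ modulo $V_qq^j$.

We construct such a list for all $q$ and $j$, first for $j>\theta_b(q)$ and then for the remaining $j$.

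### 9.1 Long summands

We shall use a consequence of (1) and (2). If a monic polynomial $h$ divides $cP$, then
$$\pi(cP/h)=\text{the coefficient of }x^{-1}\text{ in }cW/h.\tag{5}$$
For non-constant $h$, this is the coefficient of $x^{\deg h-1}$ in $cW\bmod h$.

**Proposition 9.1.** *Given the matrices $G_r$, one can find $(q,j)$-bases for all $q$ and all $j>\theta_b(q)$ in $\tilde O(n/b)$ rounds.*

*Proof.* Since $\theta_1=e_q$, it suffices to treat the range $\theta_r<j\le\theta_{r/2}$ for each $r=2,4,\dots,b$. Compute $P$ and $W$ for $G_r$, which has $k=\tilde O(r)$ rows, and put $N=\langle G_r\rangle$.

Let $q$ be a prime with $\eta=\theta_{r/2}(q)\ge1$. The Smith form of $P$ modulo $q^{\eta+1}$ gives rows $c_i$ and $w_i$, and integers $j_i\le\eta+1$, with
$$c_iP\equiv q^{j_i}w_i\pmod{q^{\eta+1}}\qquad(1\le i\le k).$$
Both the $c_i$ and the $w_i$ form bases modulo $q$. For $j_i\le\eta$, replace $w_i$ by $c_iP/q^{j_i}$, which does not change it modulo $q$. Then $N/Nq^{\eta+1}$ is the direct sum of cyclic modules of lengths $j_i$, generated by the images of the $w_i$.

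For $j_i\le\eta$ the vector $y_{q,i}=\pi(w_i)$ is annihilated by $q^{j_i}$. Hence, for $1\le j\le\eta$, those with $j_i=j$ form a $(q,j)$-basis of $N$. If also $j>\theta_r$, then (4) shows that $N_qq^j=V_qq^j$, and that $N_q$ and $V_q$ have equally many lengths $j$. So these vectors form a $(q,j)$-basis of $V$.

The moduli $q^{\eta+1}$ have total degree at most $4n/r$. All the Smith forms therefore cost $\tilde O(k^\omega n/r)$.

The vectors $y_{q,i}$ are too numerous to evaluate separately. For each $i$, add the fractions $(c_i\bmod q^{j_i})/q^{j_i}$ over the primes $q$ with $\theta_r<j_i\le\theta_{r/2}$. Write the result as $C[i]/h_{r/2}$. By (5), the coefficient of $x^{-1}$ in $CW/h_{r/2}$ has as its $i$-th row the sum of the corresponding $y_{q,i}$.

The matrix $W$ has at most $n^2$ coefficients, and $\deg h_{r/2}\le2n/r$. Reducing $W$ modulo $h_{r/2}$ and multiplying by $C$ costs
$$\tilde O\big(n^2+nk^{\omega-1}\cdot n/r\big)=\tilde O(n^2b^{\omega-2}),$$
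which is $\tilde O(n/b)$ rounds.

It remains to separate the primary components of each sum $y$. Its order polynomial $f$ is known. Write $f=f_1f_2$ by dividing its primes into two halves, and continue recursively with $y f_1(M)$ and $y f_2(M)$. This uses $O(\deg f\cdot\log n)$ applications of $M$, and the degrees of all the $f$ sum to at most $n$. It returns each $y_{q,i}$ multiplied by a polynomial prime to $q$, which serves equally well. ∎

### 9.2 Short summands

There may be about $n$ short summands, too many for a dense Smith form. We remove them a block at a time, longest first. The next lemma shows that the perturbations then leave the remaining summands unchanged.

**Lemma 9.2 (Deflation gives a complement).** *Let $V_q$ have lengths $\lambda_1\ge\lambda_2\ge\cdots$. Let $(M',A)$ be a $\{q\}$-deflation such that, for some $\nu$,*
$$\operatorname{rank}(M'-M)\le\nu\quad\text{and}\quad A_q\text{ has lengths }\lambda_1,\dots,\lambda_\nu\text{ under }M.\tag{6}$$
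*Then $M'$ and $M$ agree on $V'_q$, and $V_q=A_q\oplus V'_q$.*

*Proof.* Put $Z=V_q\cap(M'-M)^\perp$. The dual module of $V_q/Z$ is generated by at most $\nu$ columns of $M'-M$. So $V_q/Z$ has at most $\nu$ cyclic summands. As it is a quotient of $V_q$, its $i$-th length is at most $\lambda_i$. Hence
$$\dim Z\ge\dim V_q-\dim A_q=\dim(V/A)_q=\dim V'_q .$$
On $Z$ the two matrices agree, so $Z\subseteq V'_q$. Therefore $Z=V'_q$. Finally, $V'_q\cap A=0$ by Definition 7.1. ∎

**Algorithm 6: ShortSummands**

*Input:* a prime $q$ with $e_q\ge b$, and the matrices $G_r$.
*Output:* $(q,j)$-bases for $1\le j\le\theta_b$.

Factoring out always refers to Proposition 7.2 with $Q=\{q\}$, and updates $M'$.

1. Put $M':=M$. Apply Corollary 7.4 to $G_b$ with exponent $\theta_b$, obtaining $I$. Factor out $G_b[I]$.
2. For $j=\theta_b,\dots,1$, choose $r$ with $\theta_r<j\le\theta_{r/2}$. Split $G_r$ into blocks $H$ of at most $b$ rows. For each block:
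   - Apply Corollary 7.4 to $M'$ and $H$ with exponent $j-1$, obtaining $I$. If $I$ is empty, pass to the next block.
   - Compute $P$ and $W$ for $M'$ and $H[I]$.
   - Add the rows of the coefficient of $x^{-1}$ in $W/q^j$ to the list for $j$.
   - Factor out $H[I]$.

**Proposition 9.3 (Correctness and complexity of Algorithm 6).** *The algorithm returns the stated bases in $\tilde O(e_q/b)$ rounds.*

*Proof.* Let $A$ be the submodule generated by the rows factored out so far, and let $\nu$ be their number. We prove that (6) always holds after Step 1, and that $V'_qq^j=0$ during the pass for $j$.

In Step 1, equation (4) shows that $|I|$ is the number of lengths $\lambda_i>\theta_b$. The module $A_q$ has at most $|I|$ summands, and $A_qq^{\theta_b}=V_qq^{\theta_b}$. Its lengths are therefore exactly those $\lambda_i$. So (6) holds, and $V'_qq^{\theta_b}=0$.

Consider a block in Step 2, and put $L=\langle H[I]\rangle_{M'}$. The module $L_q$ is generated by $|I|$ elements and is annihilated by $q^j$. Also $L_qq^{j-1}$ has $|I|$ summands. Therefore
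$$L_q\cong\big(\mathbb F[x]/(q^j)\big)^{|I|}.$$
It follows that $q^j$ divides $P$, and that $P/q^j$ is invertible modulo $q$. By (5), the recorded vectors are free generators of $L_q$ over $\mathbb F[x]/(q^j)$. By Lemma 9.2 this is true for the action of $M$ as well as that of $M'$, and $(A+L)_q=A_q\oplus L_q$.

The module $V'_q$ has lengths $\lambda_{\nu+1},\lambda_{\nu+2},\dots$, is annihilated by $q^j$, and contains $L_q$. Hence $\lambda_{\nu+1}=\dots=\lambda_{\nu+|I|}=j$. The new perturbation has rank at most $|I|$, so (6) is preserved.

After a block has been treated, $q^{j-1}$ annihilates the $q$-part of its image in $V/A$. This remains so as $A$ grows. Since $j-1\ge\theta_r$ and $q\in Q_r$, equation (4) shows that $(V/A)_qq^{j-1}=0$ at the end of the pass. This completes the induction.

On termination $V'_q=0$. Thus $V_q$ is the direct sum of the module from Step 1, whose lengths exceed $\theta_b$, and the cyclic modules generated by the recorded vectors. Each list is therefore a $(q,j)$-basis.

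At all times $M'-M=\sum_r\Lambda_rG_r$, where the $\Lambda_r$ have total weight at most $\dim V_q\le n$. So $M'$ is cheap. Since $(\theta_b+1)\deg q\le2n/b$, Step 1 and each block take $O(1)$ rounds. For a given $r$ there are at most $2e_q/r$ values of $j$, each with $\tilde O(r/b)$ blocks. This gives the cost. ∎

*Proof of Theorem 1.1(b).* Compute $\chi$ by part (a) and factorise it. Run Algorithm 5 and apply Proposition 9.1. Then run Algorithm 6 for each prime with $e_q\ge b$. Since $\sum_qe_q\le n$, the total cost apart from the factorisation is $\tilde O(n/b)$ rounds.

For fixed $q$, the cyclic modules generated by the members of all the $(q,j)$-bases have a direct sum. Otherwise, multiplying a dependence by a suitable power of $q$ would give a non-trivial $K_q$-relation among the vectors $yq^{j-1}$. Take the least $j$ that occurs in it. The terms with larger $j$ lie in $V_qq^j$, and we have a contradiction to the definition of a $(q,j)$-basis. By dimension, the sum is $V_q$. In particular we know the elementary divisors.

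Let $v_i$ be the sum over $q$ of the $i$-th longest generator for $q$, where one exists. Its order polynomial $f_i$ is known, $f_{i+1}$ divides $f_i$, and $V=\bigoplus_i\langle v_i\rangle$. The rows $v_iM^t$, for $0\le t<\deg f_i$, form the required matrix $Y$. Computing them takes at most $n$ further applications of $M$. ∎

## 10. Scope of the results

The algorithms use $M$ only through products $vM$, and never need its transpose. Part (a) uses no field extension and no factorisation. Part (b) uses an extension of logarithmic degree only in Section 8, and its output is over $\mathbb F$. In particular, similarity of two matrices with $\tilde O(n)$ non-zero entries over a fixed finite field can be decided deterministically in $O(n^{11/5+\varepsilon})$ operations.

The results are asymptotic. We have not implemented the algorithms or tried to minimise the logarithmic factors, and we compute $Y$ but not $Y^{-1}$. We do not know whether a deterministic algorithm can match the Monte Carlo bound $\tilde O(n\gamma)$ for the minimal polynomial.
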